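\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\kk{\Bbbk}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\vfi{\varphi}
\newcommand\tto{\twoheadrightarrow}
\newcommand\ab{^{\mathrm{ab}}}
\newcommand\op{^{\mathrm{op}}}
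\newcommand\triv{_{\mathrm{triv}}}
\newcommand\id{\mathrm{id}}
\newcommand\pt{\mathrm{pt}}
\newcommand\uRep{\underline{\smash{\mathrm{Rep}}}}
\newcommand\abs[1]{\lvert #1\rvert}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Rel{Rel}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Comod{Comod}
\DeclareMathOperator\coker{coker}

\title[Abelian envelopes from group algebras]{Abelian envelopes from group algebras\\ in Knop's interpolation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flake--Mader on abelian envelopes of group-theoretical subcategories of Knop's tensor envelopes. Our method is to write down the quantum group first. A group-theoretical subcategory defines an equivalence relation on generalized points, the classes form a group, and the envelope is the category of comodules over its group algebra. This requires neither Tannakian reconstruction nor an adjoint to the inclusion, and it shows that the envelope exists without the hypotheses on rank objects and on the characteristic. The right adjoint, which is also part of the theorem, is obtained separately from a triangularity argument.
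\end{abstract}

\maketitle

\section{Introduction}

Rigid monoidal categories defined by diagrams or relations are often not abelian. An \emph{abelian envelope} is a universal embedding of such a category into an abelian tensor category \cite{Cou21,BEO,CEOP}. A rich supply of test cases comes from Knop's categories $\cT(\cA,\delta)$, which linearize the relations in a regular category $\cA$ by means of a degree function $\delta$ \cite{Knop}. Among them are Deligne's categories $\uRep(S_t)$ \cite{Del} and their analogues for wreath products and for finite linear and affine groups.

Flake, Laugwitz, and Posur showed that abelian envelopes can be produced from monoidal adjunctions, and applied this to two families of non-full subcategories of $\uRep(S_t)$ \cite{FLPa}; see \cite{FHH,FLPb} for further uses of the method. Flake and Mader \cite{FM} then treated a large class of subcategories of Knop's categories, called \emph{group-theoretical}, and identified their envelopes with representation categories of quantum groups. In this paper, we reprove their main theorem by a shorter route, on which several of its hypotheses become unnecessary.

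\medskip

To state the results, let $\cC\subseteq\Rel(\cA)$ be a group-theoretical subcategory (Definition~\ref{d:gt}), and let $\iota\colon\cC_\delta\to\cT\coloneqq\cT(\cA,\delta)$ be the inclusion of its linearization over a field $\kk$. The main theorem \cite[Theorem~2]{FM} has two parts. The first one involves rank objects, which are recalled in Definition~\ref{d:rank}.

\begin{introtheorem}[Theorem~\ref{t:adjoint}]\label{t:intro-adjoint}
If $\kk$ has characteristic $0$ and all injections in $\cA$ have $\cC$-rank objects, then $\Ind(\iota)\colon\Ind(\cC_\delta)\to\Ind(\cT)$ has a right adjoint $G$, and the unit of the adjunction splits.
\end{introtheorem}

We prove the second part in the following stronger form.

\begin{introtheorem}[Theorem~\ref{t:envelope}]\label{t:intro-envelope}
Let $\kk$ be any field, and suppose that $\cT$ has a global splitting object. Then $\cT$ and $\cC_\delta$ have abelian envelopes with enough projectives, and
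\[
  \cC_\delta\ab\simeq\Comod_{\cT\ab}(H)
\]
for an explicit cocommutative Hopf algebra $H$ in $\Ind(\cT\ab)$, in such a way that the forgetful functor extends $\iota$. If $\cC$ is symmetric, then $H$ is also commutative.
\end{introtheorem}

Thus $\cC_\delta\ab$ consists of the representations of a quantum group in $\cT\ab$, which is a group in the symmetric case. In \cite[Theorem~2]{FM}, this conclusion requires the hypotheses of Theorem~\ref{t:intro-adjoint} and a splitting object of the form $\iota(S)$. We also recover the two supplements proved there: such an $S$ is a global splitting object of $\cC_\delta$ (Corollary~\ref{c:E}), and $H$ is the image of $G(\one)$ (Corollary~\ref{c:regular}).

The proof in \cite{FM} constructs $G(\one)$ as a sum of images of idempotents, after a detailed study of rank objects and of the relations ending in them. It then transports a splitting object and an exactness condition along the adjunction to get $\cC_\delta\ab$, builds a central section of $\cC_\delta\ab\to\cT\ab$, and obtains $H$ from Beck's theorem and the theory of Hopf monads \cite{BLV}.

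We replace these steps by one observation. Call morphisms $a\colon P\to X$ and $b\colon P\to Y$ in $\cA$ equivalent if the image of $(a,b)$ is a relation in $\cC$. The classes form a group under pairing, and $H$ is its group algebra: the quotient of $\bigoplus_X[X]$ in which equivalent morphisms are identified. A one-line computation (Lemma~\ref{l:key}) shows that morphisms of $\cC_\delta$ are colinear. Using the indicator function of the equivalence relation, we see that there are no other colinear maps and that every comodule is a quotient of an object of $\cC_\delta$. This is enough to recognize an abelian envelope. For Theorem~\ref{t:intro-adjoint}, we show that $\cT(\iota(-),\one)$ is a flat functor. Rank objects enter only to make the diagonal entries of some triangular matrices non-zero. We do not reproduce the explicit direct sum decomposition of $G(\one)$ found in \cite{FM}; the presentation of $H$ takes its place.

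Apart from Knop's construction and standard category theory, the two proofs use only the general recognition and existence theorems for abelian envelopes stated in Section~\ref{ss:tensor}. A form of the existence theorem is also an input to \cite{FM}. We apply it only to $\cT$.

Several ideas come from earlier work. For partitions, the group above is the one of Raum and Weber, who proved that group-theoretical easy quantum groups are semi-direct products of a group dual with $S_n$ \cite[Theorem~4.5]{RW}; see also \cite{Maa}. Theorem~\ref{t:intro-envelope} is modelled on their result. Viewing morphisms of $\cT$ as functions is M\"obius inversion as in \cite[\S~7]{Knop}, and underlies the comparison with oligomorphic groups in \cite{Sno}. The morphism $j_X$ in Lemma~\ref{l:equivalence} is a variant of the doubling used for the central section in \cite{FM}. Lemma~\ref{l:coequalizer} and the reduction of Theorem~\ref{t:intro-adjoint} to the unit object are due to \cite{FLPa}; we include proofs of both.

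\medskip

As by-products, we find that $\cC_\delta$ is semisimple if and only if $\cT$ is, without assuming that $\cA$ is Barr-exact or Malcev (Corollary~\ref{c:semisimple}), and that the application in \cite{FM} to linear and affine groups over $\FF_q$ extends to $q=2$ (Corollary~\ref{c:examples}).

\subsection*{Use of AI} The arguments and the text of this paper were produced by an AI model.

\tableofcontents

\section{Background}

Throughout, $\kk$ denotes a field, of any characteristic unless stated otherwise.

\subsection{Tensor categories}\label{ss:tensor}

We call an essentially small, $\kk$-linear, rigid monoidal category with $\End(\one)=\kk$ a \emph{pseudo-tensor category} if it is hom-finite, additive, and idempotent-complete. It is a \emph{tensor category} if moreover it is abelian and its objects have finite length. A fully faithful linear monoidal functor $\cD\to\cV$ from a pseudo-tensor category to a tensor category is an \emph{abelian envelope} if, for every tensor category $\cV'$, restriction is an equivalence from exact linear monoidal functors $\cV\to\cV'$ to faithful linear monoidal functors $\cD\to\cV'$.

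A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. An object $S\ne0$ is a \emph{global splitting object} if $S\ot f$ and $f\ot S$ are split for all $f$.

\begin{theorem}[{\cite[Corollary~4.4.4]{Cou23}, \cite[Theorem~2.2.1]{CEOP}}]\label{t:recognition}
A fully faithful linear monoidal functor $F\colon\cD\to\cV$ from a pseudo-tensor category to a tensor category is an abelian envelope, provided that every object of $\cV$ is a quotient of $F(A)$ for some $A\in\cD$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{Cou21}, \cite[Theorem~A]{CEOP}}]\label{t:existence}
Let $\cD$ be a symmetric pseudo-tensor category with a global splitting object $S$, in which every non-zero $u\colon U\to\one$ is a coequalizer of $u\ot U$ and $U\ot u$. Then $\cD$ is a full symmetric monoidal subcategory of a $\kk$-linear abelian rigid symmetric monoidal category $\cV$, all of whose objects are quotients of objects of $\cD$.
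\end{theorem}

The following supplement is known, see \cite{BEO} and \cite[Theorem~6.1]{FLPa}. Its proof uses these standard facts about abelian rigid categories with $\End(\one)=\kk$: the unit is simple, tensoring with a non-zero object is exact and faithful, and a tensor product with one projective factor is projective. In particular, one projective $Q\ne0$ gives enough projectives, because of the epimorphisms $N\ot Q^\vee\ot Q\to N$.

\begin{lemma}\label{l:projective}
In Theorem~\ref{t:existence}, $S$ is projective in $\cV$, and $\cV$ is a tensor category.
\end{lemma}

\begin{proof}
Let $e\colon N\to S$ be an epimorphism. Pull back $e\ot S^\vee$ along the coevaluation $\one\to S\ot S^\vee$, and cover the pullback by some $A\in\cD$. By duality, this gives an epimorphism $u\colon A\to\one$ such that $u\ot S$ factors through $e$. Being split and epic, $u\ot S$ has a section. Hence so does $e$.

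Every object of $\cV$ is a quotient and, dually, a subobject of an object of $\cD$, so $\cV$ is hom-finite. A filtration of $N\in\cV$ with $n$ non-zero factors induces a filtration of $N\ot S$ with $n$ non-zero projective factors, which splits. Therefore $n\le\dim\End(N\ot S)$.
\end{proof}

\subsection{Knop's tensor envelopes}\label{ss:knop}

Let $\cA$ be a small regular category in the sense of \cite[\S~2]{Knop}, where a fiber product is only required to exist if its diagram has a cone or one of its two morphisms is surjective. As in \cite{FM}, each object is to have finitely many subobjects, and the terminal object $\one$ no proper ones. Then finite products exist, and projections and products of surjections are surjective. Let $\delta$ be a degree function: a $\kk$-valued function on surjections which is multiplicative, invariant under pullback, and $1$ on isomorphisms.

The symmetric pseudo-tensor category $\cT=\cT(\cA,\delta)$ is the additive and idempotent completion of the following category \cite[\S~3]{Knop}. There is an object $[X]$ for each $X\in\cA$, and the relations $r\subseteq X\times Y$ form a basis of $\cT([X],[Y])$. The composite of $r$ with $s\subseteq Y\times Z$ is the image of $r\times_Ys$ in $X\times Z$, multiplied by the degree of the surjection onto that image. It is $0$ if the fiber product does not exist. The tensor product is induced by $\times$, and transposing relations gives an anti-involution $m\mapsto m^T$.

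For $\vfi\colon W\to X$ in $\cA$, let $\vfi_*\colon[W]\to[X]$ be its graph, and put $\vfi^*\coloneqq(\vfi_*)^T$. A relation $X\xleftarrow{f}r\xrightarrow{g}Y$ then equals $g_*f^*$. The functor $\vfi\mapsto\vfi_*$ is symmetric monoidal. Hence the graphs $\Delta_X$ of the diagonal and $\eps_X$ of $X\to\one$ make $[X]$ a cocommutative coalgebra, and each $\vfi_*$ is a coalgebra morphism.

A \emph{point} of $X$ is a morphism $a\colon P\to X$ in $\cA$. Points that are paired or compared always have the same domain, and $\pt$ denotes the point of $\one$. For $m=\sum_s m_s\,s\in\cT([X],[Y])$ and points $a$ of $X$ and $b$ of $Y$, define
\[
  m(a,b)\coloneqq\sum_{s\,:\,(a,b)\text{ factors through }s}m_s .
\]
This depends only on the image $r$ of $(a,b)$, so we also write $m(r)$. In this way, a relation $s$ becomes the indicator function of $\{r\mid r\subseteq s\}$. By unitriangularity, $\cT([X],[Y])$ is identified with the space of all functions on the set of relations. More generally, if a set $I$ of relations is closed under subrelations, then the span of $I$ is the space of functions supported on $I$, and for such a function, value and coefficient agree at each maximal element of $I$.

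For a relation $m$, the morphism $\psi^*m\vfi_*$ is the preimage of $m$ under $\vfi\times\psi$, or $0$ if that does not exist. No degree appears, since the fiber products involved are relations already. The rules
\begin{equation}\label{e:rules}
  (\psi^*m\vfi_*)(a,b)=m(\vfi a,\psi b),\qquad
  (m\ot n)\bigl((a,a'),(b,b')\bigr)=m(a,b)\,n(a',b')
\end{equation}
thus hold for relations, and by linearity in general. They show that the pointwise product of $m,n\colon[X]\to[Y]$ is
\begin{equation}\label{e:product}
  m\cdot n=\Delta_Y^T(m\ot n)\Delta_X .
\end{equation}
Finally, for $\vfi\colon W\to X$ we have
\begin{equation}\label{e:frobenius}
  (\vfi^*\ot\id)\Delta_X=(\id\ot\vfi_*)\Delta_W\,\vfi^*,
\end{equation}
as both sides are the relation $X\xleftarrow{\vfi}W\xrightarrow{(\id,\vfi)}W\times X$.

\begin{lemma}[{see \cite[Proposition~3.10]{FLPa}}]\label{l:coequalizer}
Every non-zero $u\colon U\to\one$ in $\cT$ is a coequalizer of $u\ot U$ and $U\ot u$.
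\end{lemma}

\begin{proof}
It suffices to show that any $m\colon U\to[Y]$ with $m\ot u=u\ot m$ equals $nu$ for a unique $n\colon\one\to[Y]$. Extending $u$ and $m$ by zero, we may assume $U=\bigoplus_i[X_i]$. Write $u_i,m_i$ for the components, and choose $k$ and $z\subseteq X_k$ with $u_k(z)\ne0$. By \eqref{e:rules}, $m_i(a,b)\,u_k(a')=u_i(a)\,m_k(a',b)$. Given $r\subseteq X_i\times Y$ with images $r_X\subseteq X_i$ and $r_Y\subseteq Y$, take for $a,b,a'$ the three projections from $r\times z$. This yields
\[
  m_i(r)\,u_k(z)=u_i(r_X)\,m_k(z\times r_Y).
\]
Since $nu_i=u_i\ot n$ has the value $u_i(r_X)\,n(r_Y)$ at $r$, the function $n(y)\coloneqq m_k(z\times y)/u_k(z)$ solves $m=nu$. Evaluating at $z\times y$ shows that it is the only solution.
\end{proof}

Combining the four results of this section, we obtain:

\begin{corollary}\label{c:parent}
If $\cT$ has a global splitting object, then it has a symmetric abelian envelope with enough projectives, in which every object is a quotient of an object of $\cT$.
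\end{corollary}

\section{Group-theoretical subcategories}\label{s:main}

We keep $\cA$, $\delta$, and $\cT$ from Section~\ref{ss:knop}. Following \cite[\S~3]{FM}, products in $\cA$ are taken to be strictly associative and unital, and every object is required to be a finite product of members of a fixed set $\cG$ of atoms.

\begin{definition}[{\cite[Definition~3.1]{FM}}]\label{d:gt}
A subcategory $\cC$ of the category $\Rel(\cA)$ of relations, with the same objects, is \emph{group-theoretical} if
\begin{enumerate}
  \item it contains the diagonal of each $X\in\cG$ as a relation from $X\times X$ to $\one$,
  \item it is closed under transposes,
  \item it is closed under products of relations,
  \item it is closed under subrelations, and
  \item it contains the graphs of all automorphisms of all $X\in\cG$.
\end{enumerate}
The pseudo-tensor category $\cC_\delta$ is the additive and idempotent completion of the subcategory of $\cT$ with objects $[X]$ whose morphisms are spanned by the relations in $\cC$.
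\end{definition}

Fix such a $\cC$. We will not use condition~(5). The faithful linear monoidal functor $\iota\colon\cC_\delta\to\cT$ is often omitted from the notation.

\subsection{An equivalence relation on points}

For points $a\colon P\to X$ and $b\colon P\to Y$, write $a\sim b$ if $(a,b)$ factors through a relation in $\cC(X,Y)$. By~(4), this means that the image of $(a,b)$ lies in $\cC$.

\begin{lemma}\label{l:equivalence}
\begin{enumerate}
  \item[(a)] For each $P$, $\sim$ is an equivalence relation on the points with domain $P$. If $a\sim b$ and $a'\sim b'$, then $(a,a')\sim(b,b')$, and $aq\sim bq$ for all $q\colon P'\to P$.
  \item[(b)] For every point $a$, there is a point $\bar a$ with $(a,\bar a)\sim\pt\sim(\bar a,a)$.
  \item[(c)] For every $X$, there is a morphism $j=j_X\colon X\to\tilde X$ with $j\sim\pt$ and $j^*j_*=\id_{[X]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
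(a) Reflexivity and transitivity hold because $\cC$ is a subcategory. Symmetry follows from~(2), and compatibility with pairs from~(3). The last claim is immediate from the definition.

(b) Write $a=(a_1,\dots,a_n)$ with points $a_i$ of atoms, and put $\bar a\coloneqq(a_n,\dots,a_1)$. By~(1), $(a_i,a_i)\sim\pt$, so (a) allows us to cancel these pairs from the middle outwards.

(c) Take $j\coloneqq(a,\bar a)$ for $a=\id_X$. It is injective, so $j^*j_*=\id$ by \eqref{e:rules}.
\end{proof}

In particular, the classes of points with domain $P$ form a group $\Gamma(P)$ under pairing.

\begin{definition}
Let $K$ be an object of a linear monoidal category containing $\cT$ as a monoidal subcategory. A family of morphisms $(d_X\colon[X]\to K)_{X\in\cA}$ is \emph{invariant} if $d_Xa_*=d_Yb_*$ for all points $a$ of $X$ and $b$ of $Y$ with $a\sim b$.
\end{definition}

Both main results rest on the next identity.

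\begin{lemma}\label{l:key}
If $(d_X)_X$ is invariant and $h\in\cC_\delta([X],[Y])$, then
\[
  (h\ot d_X)\Delta_X=(\id\ot d_Y)\Delta_Y\,h .
\]
\end{lemma}

\begin{proof}
We may assume that $h$ is a relation $X\xleftarrow{f}r\xrightarrow{g}Y$ in $\cC$. Then $h=g_*f^*$ and $f\sim g$. Using \eqref{e:frobenius}, then invariance, and then that $g_*$ is a coalgebra morphism, we get
\[
  (g_*f^*\ot d_X)\Delta_X=(g_*\ot d_Xf_*)\Delta_rf^*=(g_*\ot d_Yg_*)\Delta_rf^*=(\id\ot d_Y)\Delta_Y\,g_*f^*. \qedhere
\]
\end{proof}

Let $\chi_{X,Y}\in\cT([X],[Y])$ be the indicator function of $\cC(X,Y)$. Thus $\chi_{X,Y}(a,b)$ is $1$ if $a\sim b$, and $0$ otherwise. By \eqref{e:rules} and Lemma~\ref{l:equivalence}(a), the family $(\chi_{X,Z})_X$ is invariant for every $Z$. By~(4), $\cC_\delta([X],[Y])$ is the space of functions supported on $\cC(X,Y)$. Hence
\[
  E(m)\coloneqq m\cdot\chi_{X,Y}
\]
is a projection from $\cT([X],[Y])$ onto $\cC_\delta([X],[Y])$.

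\begin{corollary}\label{c:E}
The map $E$ extends to a projection $\cT(\iota A,\iota B)\to\cC_\delta(A,B)$ which is natural in $A,B\in\cC_\delta$. Consequently, a morphism $h$ of $\cC_\delta$ is split if $\iota(h)$ is, and $S\in\cC_\delta$ is a global splitting object if $\iota(S)$ is.
\end{corollary}

\begin{proof}
For $h\in\cC_\delta([X],[Y])$ and $m\in\cT([Y],[Z])$, equation \eqref{e:product} and Lemma~\ref{l:key} give
\[
  E(mh)=\Delta_Z^T(mh\ot\chi_{X,Z})\Delta_X=\Delta_Z^T(m\ot\chi_{Y,Z})\Delta_Y\,h=E(m)h .
\]
Naturality in the other variable follows, as $E$ commutes with transposition. Natural transformations of additive functors extend to sums and summands. Finally, $hgh=h$ implies $hE(g)h=h$.
\end{proof}

\subsection{The right adjoint}

For a relation $r\subseteq X\times R$, we again write $r_X$ for its image in $X$. The following is a restatement of conditions (A1) and (A2) in \cite[\S~3.1]{FM}.

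\begin{definition}\label{d:rank}
An object $R\in\cA$ is a \emph{$\cC$-rank object} for a subobject $f\subseteq X$ if there exists $r\in\cC(X,R)$ with $r_X=f$, and $r\tto f$ is an isomorphism for every such $r$.
\end{definition}

\begin{theorem}\label{t:adjoint}
If $\kk$ has characteristic $0$ and every subobject in $\cA$ has a $\cC$-rank object, then $\Ind(\iota)$ has a right adjoint, and the unit of the adjunction has a natural retraction.
\end{theorem}

\begin{proof}
Consider the functor $M\coloneqq\cT(\iota(-),\one)$ on $\cC_\delta\op$. For each $R\in\cA$, Corollary~\ref{c:E} provides natural transformations
\[
  c_R\colon M\to\cC_\delta(-,[R]),\quad m\mapsto E(\eps_R^Tm),
  \qquad
  \theta_R\colon M\to M,\quad m\mapsto\eps_R\,c_R(m).
\]

We compute $\theta_R$ in the basis of $M([X])$ given by the subobjects $f\subseteq X$. As $\eps_R^Tf$ is the relation $f\times R$, the morphism $c_R(f)$ is the indicator function of $I\coloneqq\{r\in\cC(X,R)\mid r_X\subseteq f\}$. This set is closed under subrelations. So $c_R(f)=\sum_{r\in I}w_r\,r$, where $w_r=1$ if $r$ is maximal in $I$, and
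\[
  \theta_R(f)=\sum_{r\in I}w_r\,\delta(r\tto r_X)\,r_X .
\]
Thus $\theta_R$ is triangular for the inclusion order. Suppose that $R$ is a rank object for $f$. Then all $r\in I$ with $r_X=f$ map isomorphically onto $f$, so they are maximal in $I$ and have $\delta(r\tto r_X)=1$. The diagonal entry of $\theta_R$ at $f$ is therefore the number of such $r$, which is non-zero in $\kk$.

Now let $A\in\cC_\delta$ be a summand of $\bigoplus_i[X_i]$, and let $R_1,\dots,R_n$ be rank objects for the finitely many subobjects of the $X_i$. Each diagonal entry of $\theta\coloneqq\sum_kt_k\theta_{R_k}$ on $\bigoplus_iM([X_i])$ is a non-zero linear form in the scalars $t_k$. As $\kk$ is infinite, we can choose the $t_k$ such that $\theta$ is injective on this space, and hence on $M(A)$. Putting $B\coloneqq\bigoplus_k[R_k]$, $c\coloneqq(c_{R_k})_k$, and $p\coloneqq(t_k\eps_{R_k})_k\in M(B)$, we have $\theta(m)=p\,c(m)$.

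Suppose $mh=0$ for some $m\in M(A)$ and $h\colon A'\to A$ in $\cC_\delta$. By naturality, $\theta$ preserves the finite-dimensional space $\ker M(h)$, so it is bijective there. Hence $m=\theta(m')$ with $m'h=0$, and
\begin{equation}\label{e:flat}
  m=p\,c(m'),\qquad c(m')\,h=c(m'h)=0 .
\end{equation}
This is the equational criterion for flatness, familiar from modules \cite{Laz}. Applied to differences $h=h_1-h_2$, it says that parallel arrows in the category of elements of $M$ can be coequalized. That category is non-empty, and any two of its objects map to their direct sum, so it is filtered. Therefore $M$ is a filtered colimit of representable functors, that is, $M$ is represented by some $K\in\Ind(\cC_\delta)$.

By duality, $\cT(\iota(-),\iota A)\cong M(A^\vee\ot-)$ is represented by $A\ot K$, for every $A\in\cC_\delta$. Every $Y\in\Ind(\cT)$ is a filtered colimit of summands of objects $\iota A$, and ind-representable functors are closed under summands and filtered colimits. So $\Hom(\iota(-),Y)$ is represented by some $G(Y)\in\Ind(\cC_\delta)$, and this defines the right adjoint. Its unit at $A\in\cC_\delta$ is the inclusion $\cC_\delta(-,A)\subseteq\cT(\iota(-),\iota A)$. It has the natural retraction $E$, which extends to ind-objects by passing to filtered colimits.
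\end{proof}

\subsection{The group algebra}\label{ss:hopf}

In this subsection and the next, we assume that $\cT$ has a global splitting object, and $\cV=\cT\ab$ is the envelope from Corollary~\ref{c:parent}. Rank objects play no further role.

Let $(d_X\colon[X]\to H)_X$ be the universal invariant family in $\Ind(\cV)$, that is,
\[
  H\coloneqq\coker\Bigl(\bigoplus_{a\sim b}[P]\xrightarrow{\ a_*-b_*\ }\bigoplus_{X\in\cA}[X]\Bigr),
\]
where $P$ denotes the domain of $a$ and $b$. For a point $a\colon P\to X$, put $\abs a\coloneqq d_Xa_*\colon[P]\to H$. This depends only on the class of $a$ in $\Gamma(P)$.

\begin{proposition}\label{p:hopf}
The formulas
\[
  \mu(d_X\ot d_Y)=d_{X\times Y},\qquad \eta=d_\one,\qquad
  \Delta d_X=(d_X\ot d_X)\Delta_X,\qquad \eps d_X=\eps_X
\]
make $H$ a cocommutative Hopf algebra. It is commutative if $\cC$ is symmetric, that is, if $\cC$ contains the graphs of the swaps $X\times Y\to Y\times X$.
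\end{proposition}

\begin{proof}
If $a\sim b$, then $a\times\id\sim b\times\id$ and $\id\times a\sim\id\times b$ by Lemma~\ref{l:equivalence}(a). Since $\ot$ preserves colimits in each variable, $\mu$ is well-defined. So are $\Delta$ and $\eps$, because $(d_X\ot d_X)\Delta_Xa_*=(\abs a\ot\abs a)\Delta_P$ and $\eps_Xa_*=\eps_P$. Thus $H$ is a quotient of $\bigoplus_X[X]$, which is a cocommutative bialgebra with the multiplication given by the equalities of coalgebras $[X]\ot[Y]=[X\times Y]$.

In the convolution algebra $\Hom([P],H)$, the product of $\abs a$ and $\abs b$ is $\abs{(a,b)}$, and the unit is $\abs\pt$. By Lemma~\ref{l:equivalence}(b), $d_X=\abs{\id_X}$ has a convolution inverse $s_X$. If $a\sim b$, then $s_Xa_*$ and $s_Yb_*$ are both inverse to $\abs a=\abs b$, so they agree. Hence $s_X=\sigma d_X$ for a morphism $\sigma\colon H\to H$. As the $d_X$ are jointly epic coalgebra morphisms, $\sigma$ is an antipode.

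If $\cC$ contains the graph of the swap $\tau$, then $\tau\sim\id_{X\times Y}$, so $d_{Y\times X}\tau_*=d_{X\times Y}$. This is commutativity.
\end{proof}

By cocommutativity, $\sigma^2=\id$. Hence the right $H$-comodules whose underlying object lies in $\cV$ form a tensor category $\Comod_\cV(H)$. We also use comodules in $\Ind(\cV)$, such as $H$ itself. We write $\Hom^H$ for colinear morphisms, and $N\triv$ for the object $N$ with the trivial coaction $\id\ot\eta$. The comodule $N\triv\ot H$ is cofree: $\Hom^H(-,N\triv\ot H)\cong\Hom(-,N)$.

\subsection{The abelian envelope}

Since $d_X$ is a coalgebra morphism, $(\id\ot d_X)\Delta_X$ is a coaction on $[X]$. Denote this comodule by $F[X]$, and note that $d_X\colon F[X]\to H$ is colinear.

\begin{proposition}\label{p:full}
This defines a fully faithful linear monoidal functor $F\colon\cC_\delta\to\Comod_\cV(H)$ lifting $\iota$.
\end{proposition}

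\begin{proof}
By the definition of $\mu$ and $\eta$, we have $F[X]\ot F[Y]=F[X\times Y]$ and $F\one=\one\triv$. It remains to show that $m\in\cV([X],[Y])=\cT([X],[Y])$ lies in $\cC_\delta$ if and only if it is colinear, that is,
\[
  (m\ot d_X)\Delta_X=(\id\ot d_Y)\Delta_Y\,m .
\]
One implication is Lemma~\ref{l:key}. For the other, the universal property of $H$ gives $\kappa_Y\colon H\to[Y]$ with $\kappa_Yd_Z=\chi_{Z,Y}$ for all $Z$. Composing the displayed equation with $\Delta_Y^T(\id\ot\kappa_Y)$ and using \eqref{e:product}, we get $E(m)=E(\id)\,m=m$.
\end{proof}

The first half of the next proof is the classical argument for Hopf algebras with a normalized integral, cf.~\cite{Swe}.

\begin{proposition}\label{p:quotient}
Every $H$-comodule $N$ in $\Ind(\cV)$ is a direct summand of $N\triv\ot H$, and a quotient of a direct sum of comodules of the form $F[Z]$.
\end{proposition}

\begin{proof}
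Consider $\kappa_\one\colon H\to\one$. Each $\kappa_\one d_X=\chi_{X,\one}$ lies in $\cC_\delta$, hence is colinear. As the $d_X$ are colinear and jointly epic, $\kappa_\one$ is colinear. Moreover, $\kappa_\one\eta=\chi_{\one,\one}=\id$. So $\one\triv$ is a direct summand of $H$, and $N$ is a direct summand of $N\ot H$. If $\rho$ is the coaction of $N$, then
\[
  (\id\ot\mu)(\rho\ot\id)\colon N\ot H\to N\triv\ot H
\]
is colinear, with inverse $(\id\ot\mu)(\id\ot\sigma\ot\id)(\rho\ot\id)$. This proves the first claim.

For $j=j_X$ as in Lemma~\ref{l:equivalence}(c), we have $\abs j=\abs\pt=\eta\eps_X$. So \eqref{e:frobenius} gives
\[
  (j^*\ot d_{\tilde X})\Delta_{\tilde X}=(\id\ot\abs j)\Delta_X\,j^*=(\id\ot\eta)\,j^* .
\]
Thus $j^*\colon F[\tilde X]\to[X]\triv$ is colinear, and it is epic because $j^*j_*=\id$. By Corollary~\ref{c:parent}, $N\triv$ is a quotient of a direct sum of comodules $[X]\triv$, and by construction, $H$ is a quotient of $\bigoplus_YF[Y]$. Hence $N\triv\ot H$ is a quotient of a direct sum of comodules $F[\tilde X\times Y]$, and so is its summand $N$.
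\end{proof}

\begin{theorem}\label{t:envelope}
Suppose that $\cT$ has a global splitting object. Then $\cT$ has an abelian envelope $\cV$ with enough projectives, and $F\colon\cC_\delta\to\Comod_\cV(H)$ is an abelian envelope with enough projectives. The forgetful functor to $\cV$ extends $\iota$, and $H$ is commutative if $\cC$ is symmetric.
\end{theorem}

\begin{proof}
The assertion on $\cT$ is Corollary~\ref{c:parent}, and the last sentence follows from Propositions~\ref{p:hopf} and~\ref{p:full}. An object of $\Comod_\cV(H)$ has finite length, so finitely many summands suffice in Proposition~\ref{p:quotient}. Hence $F$ is an abelian envelope by Proposition~\ref{p:full} and Theorem~\ref{t:recognition}.

Let $J\in\cV$ be the dual of a non-zero projective object. It is injective, so the functor $\Hom^H(-,J\triv\ot H)\cong\cV(-,J)$ is exact on $\Comod_\cV(H)$. By Proposition~\ref{p:quotient}, it has $\Hom^H(-,J\triv)$ as a direct summand. Thus $J\triv$ is injective, and its dual is a non-zero projective object of $\Comod_\cV(H)$. Therefore there are enough projectives.
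\end{proof}

This completes the proofs of Theorems~\ref{t:intro-adjoint} and~\ref{t:intro-envelope}. The two are linked as follows.

\begin{corollary}\label{c:regular}
In Theorem~\ref{t:envelope}, if $\Ind(\iota)$ has a right adjoint $G$, then the extension of $F$ to ind-objects sends $G(\one)$ to the regular comodule $H$, up to isomorphism.
\end{corollary}

\begin{proof}
As $H$ is cofree, the counit $\iota G(\one)\to\one$ corresponds to a colinear morphism $\vfi\colon FG(\one)\to H$. By Proposition~\ref{p:full} and compactness of $[Z]$, the map $\Hom^H(F[Z],\vfi)$ is identified with the adjunction isomorphism $\Hom([Z],G(\one))\cong\cT([Z],\one)$. The $F[Z]$ generate the abelian category of all comodules by Proposition~\ref{p:quotient}, so $\vfi$ is an isomorphism.
\end{proof}

\section{Consequences and examples}

Nothing in this section is needed for Theorems~\ref{t:intro-adjoint} and~\ref{t:intro-envelope}.

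\subsection{Semisimplicity}

The following statement is \cite[Theorem~1]{FM} without the assumptions on $\kk$ and without the Barr-exactness and Malcev conditions.

\begin{corollary}\label{c:semisimple}
For every group-theoretical $\cC$, the category $\cC_\delta$ is semisimple if and only if $\cT$ is.
\end{corollary}

\begin{proof}
A pseudo-tensor category is semisimple exactly if all its morphisms are split, since finite-dimensional von Neumann regular algebras are semisimple. This property passes from $\cT$ to $\cC_\delta$ by Corollary~\ref{c:E}.

Conversely, let $\cC_\delta$ be semisimple. It suffices to split each matrix $m$ of morphisms between objects $[X]$ of $\cT$. Write $j_*$ and $j^*$ for the diagonal matrices formed from Lemma~\ref{l:equivalence}(c). For any relation $r=g_*f^*$, the relation $j_*rj^*$ has the legs $jf\sim\pt\sim jg$, so it lies in $\cC$. Hence $h\coloneqq j_*mj^*$ is a morphism of $\cC_\delta$, and $hsh=h$ for some $s$. As $j^*j_*=\id$, we get $m(j^*sj_*)m=m$.
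\end{proof}

\subsection{Groups in \texorpdfstring{$\uRep(S_t)$}{Rep(St)}}

Let $\cA$ be the opposite of the category of the sets $\underline n=\{1,\dots,n\}$, so that relations are partitions and $\cT=\uRep(S_t)$. We assume that $\kk$ has characteristic $0$. Then $\cT$ has a global splitting object: it is $\one$ if $\cT$ is semisimple, and is given by \cite[Lemma~3.11]{CO} otherwise. Write $W\coloneqq[\underline1]$, with comultiplication $\Delta$ and counit $\eps$. A point of $\underline n$ with domain $\underline p$ is a word of length $n$ in $p$ letters, and $\Gamma(\underline p)$ is the quotient of $\ZZ_2^{*p}$ that appears in \cite{RW}.

\begin{example}
Let $\cC$ consist of the partitions whose blocks have even size. Two words are equivalent if and only if each letter occurs in them with the same parity. So $\sim$ is generated by swapping adjacent letters and by deleting two equal adjacent letters. By its definition, $H$ is then the quotient of the tensor algebra of $W$ by the ideal generated by the images of
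\[
  \id-\tau_*\colon W^{\ot2}\to W^{\ot2}\qquad\text{and}\qquad\Delta-\eps\colon W\to W^{\ot2}\oplus\one,
\]
where $\tau$ is the swap. This is the presentation of $\kk[S_2]^{\ot t}$ obtained in \cite[\S~4.3]{FM}.
\end{example}

\begin{example}
The envelope can exist when the adjoint does not. Let $t=0$, and let $\cC$ consist of the partitions with an even total number of points. Theorem~\ref{t:envelope} applies. The morphism $h\coloneqq\eps\ot\eps\ot\id-\id\ot\eps\ot\eps$ from $W^{\ot3}$ to $W$ lies in $\cC_\delta$, and $\eps h=0$.

If $\Ind(\iota)$ had a right adjoint, $\cT(\iota(-),\one)$ would be a filtered colimit of representable functors. As in \eqref{e:flat}, we could write $\eps=pc$ with $c\colon W\to B$ in $\cC_\delta$ and $ch=0$. We may take $B$ to be a sum of tensor powers of $W$, all of them odd, since the other components of $c$ vanish. Now $ch(\id\ot\Delta)=0$ means $\eps\ot c=c\ot\eps$. By Lemma~\ref{l:coequalizer}, $c=n\eps$ for some $n\colon\one\to B$ in $\cT$, and $pn=\id_\one$. But for $t=0$ and $k>0$, every composite $\one\to W^{\ot k}\to\one$ is zero. So the hypothesis on rank objects cannot simply be dropped from Theorem~\ref{t:intro-adjoint}.
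\end{example}

\subsection{Other interpolation categories}

The hypothesis of Theorem~\ref{t:envelope} does not mention $\cC$, and it does not change when $\cA$ is replaced by an equivalent category. Known splitting objects therefore give the following extension of \cite[Theorems~3 and~4]{FM}, where $\cA$ is skeletal and $q>2$.

\begin{corollary}\label{c:examples}
Let $\kk$ be algebraically closed of characteristic $0$. Let $\cA$ be as in Section~\ref{s:main}, and equivalent to the opposite of the category of finite free sets over a finite group, or to the category of finite-dimensional vector spaces or non-empty affine spaces over any finite field $\FF_q$. Let $\delta=\delta_t$ be the standard degree function with parameter $t\in\kk$. Then the conclusion of Theorem~\ref{t:envelope} holds for every group-theoretical $\cC\subseteq\Rel(\cA)$.
\end{corollary}

\begin{proof}
A global splitting object of $\cT$ is given in \cite[\S~5]{FM}, following \cite[\S~4.2]{FHH}, in the first case. In the other two cases, one is obtained from \cite{HS,Sno} in \cite[Proposition~6.5]{FM}, with no restriction on $q$.
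\end{proof}

\end{document}
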